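\documentclass{article}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\done}{\ \rule{0.5em}{0.5em}}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\done\medskip}
\begin{document}

\title{A short proof of a theorem of Naji}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
W. Naji characterized circle graphs by a system of linear equations over
$GF(2)$. We give a short, self-contained proof. In a graph without splits, a
solution of the equations orders the neighbors of each vertex linearly. These
orders allow us to draw the chords one at a time: each new vertex colors the
ends of the earlier chords with two colors, and the color changes only twice
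around the circle.

\bigskip

Mathematics Subject Classification. 05C50, 05C62
\end{abstract}

\section{Introduction}

Our subject is the following class of finite simple graphs.

\begin{definition}
A \emph{double occurrence word} is a word $W$ in which every letter that
appears does so exactly twice. Two letters are \emph{interlaced} if their
appearances alternate. The graph $\mathcal{I}(W)$ has the letters as vertices
and the interlaced pairs as edges. Graphs of the form $\mathcal{I}(W)$ are
called \emph{circle graphs}.
\end{definition}

We picture $W$ written clockwise around a circle, with a chord joining the two
appearances of each letter. Interlaced letters are then crossing chords.

Circle graphs are closely tied to planarity: de Fraysseix \cite{F} showed that
the bipartite ones are the fundamental graphs of planar graphs. Recognition
algorithms have been given by Naji \cite{N1,N}, Bouchet \cite{Bec}, Spinrad
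\cite{Sp} and others, and Paul and Rutter \cite{PR} have recently achieved
linear time. Naji's algorithm is the easiest to describe, because he proved
that it is enough to solve a system of linear equations.

We know of four earlier proofs of this theorem. The one in Naji's thesis
\cite{N1} is very long. Gasse \cite{G} derived the theorem from Bouchet's
difficult obstructions theorem \cite{Bco}. Traldi \cite{T} combined Bouchet's
reduction theorem for prime graphs \cite{Bec} with two extensive case
analyses. The simplest of the four is the self-contained proof of Geelen and
Lee \cite{GL}, which adapts methods of Geelen and Gerards \cite{GG}. They show
that if a solution for a connected graph does not come from a word, then the
failure is already visible in an induced claw or $K_{4}$, and that such a claw
or $K_{4}$ forces the graph to have a split.

We keep Geelen and Lee's plan of producing either a word or a split, and we
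simplify its execution in two places. The main change is in the construction
of the word. To insert a chord $d$, Geelen and Lee intersect the arcs in which
the old chords require an end of $d$ to lie. To deal with an empty
intersection they use a uniqueness lemma for chord diagrams, a description of
the minimal covers of a circle by arcs, and a case analysis of shortest paths
and induced cycles. We ask instead on which side of $d$ each old end is
required to lie. This colors the old ends with two colors, and three brief
claims show that each color occupies a single arc. The uniqueness lemma, the
covers and that case analysis are no longer needed. The second change concerns
$K_{4}$, the harder case of what Geelen and Lee call the hardest part of their
proof. We write the split down by explicit linear conditions, and verify it
with one observation about four vertices.

Some further debts should be recorded. Lemmas \ref{claw} and \ref{clique}
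restate results of \cite{GL}, and our proof of Lemma \ref{claw} is a variant
of the one given there, which goes back to \cite{GG}. A coloring like ours
occurs in the last case of Traldi's proof \cite{T}, for a vertex of degree 2.
The material of Sections 2--4 is known. Every result that we use is proved
below, and local complementation plays no part.

\section{Naji's equations and oriented words}

\begin{definition}
\cite{N1,N} A \emph{Naji solution} of a graph $G$ assigns a value
$\beta(v,w)\in GF(2)$ to each ordered pair of distinct vertices, subject to
these equations, in which $v,w,x$ are distinct.

(a) $\beta(v,w)+\beta(w,v)=1$ if $vw\in E(G)$.

(b) $\beta(x,v)=\beta(x,w)$ if $vw\in E(G)$ and $vx,wx\notin E(G)$.

(c) $\beta(v,w)+\beta(v,x)+\beta(w,x)+\beta(x,w)=1$ if $vw,vx\in E(G)$ and
$wx\notin E(G)$.
\end{definition}

\begin{theorem}
\label{naji}\cite{N1,N} A graph is a circle graph if and only if it has a Naji
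solution.
\end{theorem}

Given $\beta$, we say that $x$ \emph{separates} $v$ from $w$ if
$\beta(x,v)\neq\beta(x,w)$. In the presence of (a), the equation (c) of an
induced path $wvx$ is equivalent to
\begin{equation}
(\beta(w,v)+\beta(w,x))+(\beta(x,v)+\beta(x,w))=1. \tag{c$'$}
\end{equation}
That is, exactly one end of the path separates the other two vertices.

An \emph{oriented word} is a double occurrence word $W$ in which one
appearance of each letter $v$ is called its \emph{tail} $v^{-}$ and the other
its \emph{head} $v^{+}$. These are the \emph{ends} of $v$. The open clockwise
arc from $v^{-}$ to $v^{+}$ is \emph{side} $0$ of $v$, and the other open arc
is \emph{side} $1$. Let $\beta_{W}(v,w)$ be the number of the side of $v$ that
contains $w^{+}$. For $\beta_{W}$, then, $x$ separates $v$ from $w$ precisely
when $v^{+}$ and $w^{+}$ lie on different sides of $x$.

\begin{proposition}
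\label{easy}$\beta_{W}$ is a Naji solution of $\mathcal{I}(W)$.
\end{proposition}

\begin{proof}
Two crossing chords can be named so that their ends have the clockwise order
$v^{-}w^{-}v^{+}w^{+}$. Then $\beta_{W}(v,w)=1$ and $\beta_{W}(w,v)=0$, which
gives (a). Two chords that cross each other and miss $x$ lie on the same side
of $x$, which gives (b). Finally, let $v$ cross two disjoint chords $w$ and
$x$. One end of $v$ is on the side of $w$ away from $x$, and the other is on
the side of $x$ away from $w$. These two arcs are disjoint, so exactly one of
them contains $v^{+}$. This is (c$'$).
\end{proof}

Exchanging the head and tail of a chord $z$ changes $\beta_{W}(z,u)$ for all
$u\neq z$, changes $\beta_{W}(u,z)$ for all $u$ in the neighborhood $N(z)$,
and changes nothing else. We may make the same changes in any Naji solution;
we call this \emph{reversing} $z$.

\begin{proposition}
\label{reverse}\cite{G} Reversing a vertex turns a Naji solution into a Naji
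solution.
\end{proposition}

\begin{proof}
In (a), reversing $v$ or $w$ changes both terms. In (b), reversing $x$ changes
both terms, and reversing $v$ or $w$ changes neither. In (c$'$), reversing any
one of $v,w,x$ changes exactly two terms.
\end{proof}

\section{Splits}

\begin{definition}
\cite{Cu} A \emph{split} of $G$ is a partition $(X,Y)$ of $V(G)$, with
$|X|,|Y|\geq2$, for which there are sets $X'\subseteq X$ and $Y'\subseteq Y$
such that $x\in X$ and $y\in Y$ are adjacent exactly when $x\in X'$ and
$y\in Y'$.
\end{definition}

\begin{proposition}
\label{compose}\cite{Bec} Suppose $G$ is disconnected or has a split. If all
proper induced subgraphs of $G$ are circle graphs, then so is $G$.
\end{proposition}

\begin{proof}
If $G$ is disconnected, concatenate words for its components. Otherwise take a
split $(X,Y)$ and vertices $x\in X'$, $y\in Y'$. After cyclic permutations of
the words, we have $G[X\cup\{y\}]=\mathcal{I}(W_{1}yW_{3}y)$ and
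$G[Y\cup\{x\}]=\mathcal{I}(W_{2}xW_{4}x)$. The letters common to $W_{1}$ and
$W_{3}$ are those of $X'$, and the letters common to $W_{2}$ and $W_{4}$ are
those of $Y'$. Hence $G=\mathcal{I}(W_{1}W_{2}W_{3}W_{4})$.
\end{proof}

\section{Two examples}

Let $G$ be either $K_{4}$ or the claw $K_{1,3}$, with $d$ adjacent to the
other vertices $a,b,c$. Put $\beta(d,a)=\beta(d,b)=\beta(d,c)=1$ and
$\beta(a,b)=\beta(b,c)=\beta(c,a)=1$, and let the other six values be $0$. In
both graphs this is a Naji solution, and each of $a,b,c$ separates the other
two. It does not come from a word for $G$. In such a word the three heads
would lie along side $1$ of $d$ and the three tails along side $0$, so the
chord whose head came first would not separate the other two.

These are the two obstructions of \cite{GL}. In each of them, three neighbors
of $d$ are arranged in a cycle where a word would arrange them in a line. Our
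first step is to show that this can only happen in a graph with a split.

\section{Step 1 of the proof: ordering a neighborhood}

Throughout this section $\beta$ is a Naji solution of $G$. We start with the
claw.

\begin{lemma}
\label{claw}Let $a,b,c$ be pairwise nonadjacent vertices with a common
neighbor. If $b$ separates $a$ from $c$, and $c$ separates $a$ from $b$, then
$G$ has a split.
\end{lemma}

\begin{proof}
Call a triple of pairwise nonadjacent vertices \emph{cyclic} if each member
separates the other two. Adding the three equations (c) centered at a common
neighbor of $a,b,c$ gives
\[
(\beta(a,b)+\beta(a,c))+(\beta(b,a)+\beta(b,c))+(\beta(c,a)+\beta(c,b))=1.
\]
So every triple that satisfies the hypotheses of the lemma is cyclic.
Moreover, a vertex $z$ adjacent to two members $p,q$ of a cyclic triple is
adjacent to the third member $r$, for otherwise (b) would give
$\beta(r,p)=\beta(r,z)=\beta(r,q)$.

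Let $Z=N(a)\cap N(b)\cap N(c)$. Let $A$ consist of the vertices
$u\notin\{b,c\}$ that are adjacent to neither $b$ nor $c$ and have
\[
\beta(b,u)=\beta(b,a)\quad\text{and}\quad\beta(c,u)=\beta(c,a).
\]
Consider an edge $uz$ with $u\in A$ and $z\notin A$. If $z$ were adjacent to
neither $b$ nor $c$, then (b) would put $z$ in $A$. If $z$ were adjacent to
just one of them, say $b$, then (b) would give
$\beta(c,b)=\beta(c,z)=\beta(c,u)=\beta(c,a)$, which is false. So $z$ is
adjacent to both, and hence $z\in Z$. Now $u,b,c$ satisfy the hypotheses of
the lemma, with common neighbor $z$. They form a cyclic triple, so $u$ is
adjacent to every vertex of $Z$.

Thus a vertex of $A$ has either no neighbor outside $A$, or exactly the
vertices of $Z$. The same holds for the set $B$ defined by interchanging $a$
and $b$. The set $X=A\cup B$ contains $a$ and $b$, while its complement
contains $c$ and the nonempty set $Z$. Therefore $(X,V(G)-X)$ is a split.
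\end{proof}

For $K_{4}$ we use the notation $f_{ij}(u)=\beta(i,u)+\beta(j,u)$. Notice that
$f_{ij}(u)\neq f_{ij}(v)$ means that exactly one of $i,j$ separates $u$ from
$v$.

\begin{lemma}
\label{edge}Let $ij$ be an edge, and let $u,v\notin\{i,j\}$ each be adjacent
to both or neither of $i,j$. Suppose $f_{ij}(u)\neq f_{ij}(v)$. Then $uv$ is
an edge if and only if both $u$ and $v$ are adjacent to $i$ and $j$.
\end{lemma}

\begin{proof}
The conclusion could fail in three ways, and each yields
$f_{ij}(u)=f_{ij}(v)$. If both $u$ and $v$ are adjacent to $i,j$ and $uv$ is
not an edge, add the equations (c) of the paths $uiv$ and $ujv$. If neither is
adjacent to $i,j$ and $uv$ is an edge, use (b). If only one of them, say $u$,
is adjacent to $i,j$ and $uv$ is an edge, add the equations (c$'$) of the
paths $vui$ and $vuj$, and note that $\beta(v,i)=\beta(v,j)$ by (b).
\end{proof}

\begin{lemma}
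\label{clique}Let $Q$ be a clique of four vertices, with
$f_{ij}(k)\neq f_{ij}(l)$ whenever $Q=\{i,j,k,l\}$. Then $G$ has a split.
\end{lemma}

\begin{proof}
For $k\in Q$ let $V_{k}$ consist of the vertices $u\notin Q-k$ such that

(i) $u$ is adjacent to all or none of $Q-k$, and

(ii) $f_{ij}(u)=f_{ij}(k)$ for all distinct $i,j\in Q-k$.

\noindent We claim that these four sets partition $V(G)$. Certainly
$V_{k}\cap Q=\{k\}$, so consider $u\notin Q$. For each $k$, condition (ii)
holds for 4 of the 16 possible vectors $(\beta(i,u))_{i\in Q}$, and by
hypothesis no vector serves for two values of $k$. Hence $u$ satisfies (ii)
for exactly one $k$. This settles the claim if $u$ has 0 or 4 neighbors in
$Q$.

For the other cases, apply Lemma \ref{edge} with $v=k$. It shows that
$f_{ij}(u)=f_{ij}(k)$ whenever $N(u)\cap\{i,j,k\}$ is $\{k\}$ or $\{i,j\}$. So
if $N(u)\cap Q$ is $\{k\}$ or $Q-k$, then $u\in V_{k}$. And
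$N(u)\cap Q=\{i,j\}$ is impossible, as it would give
$f_{ij}(k)=f_{ij}(u)=f_{ij}(l)$. The claim follows.

Call $u\in V_{k}$ \emph{active} if it is adjacent to all of $Q-k$. If
$Q=\{i,j,k,l\}$, $u\in V_{k}$ and $v\in V_{l}$, then
$f_{ij}(u)=f_{ij}(k)\neq f_{ij}(l)=f_{ij}(v)$. By Lemma \ref{edge}, $u$ and
$v$ are adjacent exactly when both are active. Consequently
$(V_{i}\cup V_{j},V_{k}\cup V_{l})$ is a split.
\end{proof}

\begin{theorem}
\label{order}Suppose $G$ has no split. Let $d\in V(G)$, and let $U$ be a set
of neighbors of $d$ with $\beta(d,u)=1$ for all $u\in U$. Then $U$ has a
linear order in which distinct $u,v$ satisfy $u<v$ if and only if
$\beta(u,v)=1$.
\end{theorem}

\begin{proof}
Distinct $u,v\in U$ have $\beta(u,v)+\beta(v,u)=1$, by (a) if they are
adjacent and by (c) for the path $udv$ if they are not. So we need only rule
out $a,b,c\in U$ with $\beta(a,b)=\beta(b,c)=\beta(c,a)=1$. Each vertex of
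such a triple separates the other two.

If $a,b,c$ span exactly one edge, this violates (b). If they span exactly two
edges, say $ab$ and $ac$, then (c) is violated, because
$\beta(a,b)+\beta(a,c)=1=\beta(b,c)+\beta(c,b)$. If they span no edge, Lemma
\ref{claw} provides a split. Finally, suppose $\{a,b,c,d\}$ is a clique. By
(a), $\beta(u,d)=0$ for $u\in U$. Hence
\[
f_{da}(b)=0\neq1=f_{da}(c)\quad\text{and}\quad f_{bc}(d)=0\neq1=f_{bc}(a),
\]
and the same holds after cyclically permuting $a,b,c$. Lemma \ref{clique} then
provides a split.
\end{proof}

\section{Step 2 of the proof: inserting a chord}

\begin{theorem}
\label{word}Suppose $G$ has no split, and $S$ is a nonempty set of vertices
with $G[S]$ connected. Then for every Naji solution $\beta$ of $G$ there is an
oriented word $W$ with $\mathcal{I}(W)=G[S]$ and $\beta_{W}=\beta|S$.
\end{theorem}

\begin{proof}
We use induction on $|S|$, the case $|S|=1$ being trivial. Choose $d\in S$ so
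that $G[S-d]$ is connected; a leaf of a spanning tree will do. Let
$U=N(d)\cap S$, which is not empty, and let $M=S-U-d$. Reversing vertices of
$S$ does not affect the existence of $W$, so by Proposition \ref{reverse} we
may assume that $\beta(d,u)=1$ for all $u\in U$. Order $U$ as in Theorem
\ref{order}.

Let $W_{0}$ be the oriented word that the inductive hypothesis provides for
$S-d$. Color its ends as follows.

\begin{quote}
If $u\in U$ then $u^{+}$ has color $1$ and $u^{-}$ has color $0$. If $x\in M$
then both ends of $x$ have color $\beta(d,x)$.
\end{quote}

\noindent A \emph{run} is a maximal set of cyclically consecutive ends of one
color. We will show that there are only two runs.

\medskip

Claim 1. The two ends of each $x\in M$ belong to the same run.

proof: Let $I$ be the side of $x$ numbered $1+\beta(x,d)$, so that a head
$w^{+}$ lies in $I$ exactly when $x$ separates $w$ from $d$. We show that all
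ends in $I$ have the color of $x$.

First let $w\in U$ have an end in $I$. Then $w$ crosses $x$, for otherwise
$w^{+}\in I$ and $x$ separates $w$ from $d$, contrary to (b). By (c$'$) for
the path $xwd$, we have $w^{+}\in I$ if and only if $\beta(d,w)=\beta(d,x)$,
that is, if and only if $w^{+}$ has the color of $x$. As the ends of $w$ have
different colors, the one in $I$ has the color of $x$.

Now suppose that some $y\in M$ with $\beta(d,y)\neq\beta(d,x)$ has an end in
$I$. Choose such a $y$ as close as possible to $d$ in $G[S]$, and let $w$
follow $y$ on a shortest path to $d$. By (b), $y$ does not cross $x$. So both
ends of $y$ lie in $I$, and $w$, which crosses $y$, has an end in $I$. If
$w\in M$ then $\beta(d,w)=\beta(d,y)$ by (b), contrary to the choice of $y$.
Hence $w\in U$, and $w$ crosses $x$ by the preceding paragraph. Thus $y,x,d$
are pairwise nonadjacent neighbors of $w$. Moreover $x$ separates $y$ from
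$d$, and $d$ separates $y$ from $x$. By Lemma \ref{claw}, $G$ has a split, a
contradiction.\done

\medskip

Claim 2. Every run contains an end of a chord of $U$.

proof: Otherwise the chords with an end in some run all belong to $M$, and by
Claim 1 they have both ends in that run. They cross no other chord and are not
adjacent to $d$. This is impossible, as $G[S]$ is connected.\done

\medskip

Claim 3. There are exactly two runs.

proof: Both colors occur. By Claim 2, it is enough to erase all chords outside
$U$ and show that the remaining heads are cyclically consecutive. Observe that
the four ends of two chords $u,v\in U$ never alternate between heads and
tails: each of the cyclic orders $u^{+}u^{-}v^{+}v^{-}$ and
$u^{+}v^{-}v^{+}u^{-}$ gives $\beta(u,v)=\beta(v,u)$, contrary to Theorem
\ref{order}.

The tails cut the circle into arcs. Suppose that the heads do not all lie in
one of these arcs. Then there are $u,v\in U$, consecutive in the linear order,
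whose heads lie in different arcs. So there is a tail on each of the two arcs
that join $u^{+}$ to $v^{+}$. By the observation, $u^{-}$ and $v^{-}$ lie on
the same one of these two arcs. The other, $J$, must contain the tail of a
third chord $w\in U$. As $u$ and $v$ are consecutive in the order,
$\beta(w,u)=\beta(w,v)$; so $u^{+}$ and $v^{+}$ are on the same side of $w$,
and $J$ contains $w^{+}$ too. Interchanging the names of $u$ and $v$ if
necessary, we meet $w^{-}$ before $w^{+}$ when we follow $J$ from $u^{+}$. But
then $u^{+},w^{-},w^{+},u^{-}$ alternate between heads and tails around the
circle, a contradiction.\done

\medskip

Obtain $W$ from $W_{0}$ by placing the ends of $d$ in the two gaps between the
runs, so that the run of color $i$ is on side $i$ of $d$. The chords that
cross $d$ are those whose ends have different colors, namely those of $U$.
Hence $\mathcal{I}(W)=G[S]$.

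By Proposition \ref{easy}, $\beta_{W}$ and $\beta|S$ are both Naji solutions
of $G[S]$. By construction they agree except possibly at pairs $(x,d)$. If
$x\in U$, they agree at $(x,d)$ by (a). If $x\in M$, choose any $w\in U$. When
$wx$ is not an edge, (b) gives $\beta(x,d)=\beta(x,w)$. When it is an edge,
(c) gives $\beta(x,d)=1+\beta(w,x)+\beta(w,d)+\beta(d,x)$. The same equation
holds for $\beta_{W}$, and the right hand sides are known to agree. Therefore
$\beta_{W}=\beta|S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{naji}]
Every circle graph has a Naji solution, by Proposition \ref{easy}. Conversely,
let $G$ be a nonempty graph with a Naji solution. The solution restricts to
every induced subgraph, so by induction all proper induced subgraphs of $G$
are circle graphs. If $G$ is disconnected or has a split, it is a circle graph
by Proposition \ref{compose}. Otherwise it is a circle graph by Theorem
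\ref{word}, with $S=V(G)$.
\end{proof}

\section{Conclusion}

For a connected graph without splits, Theorem \ref{word} gives a simple way to
turn a Naji solution into a word. List the vertices so that each one after the
first has an earlier neighbor, and put each new chord at the two places where
its coloring changes. The examples of Section 4 show that this procedure can
fail when splits are present, and our proof then decomposes the graph. One
might hope to repair the solution instead.

\begin{problem}
Find a direct way to change an arbitrary Naji solution of $G$ into a solution
$\beta_{W}$ with $\mathcal{I}(W)=G$, without decomposing $G$ along its splits.
\end{problem}

\end{document}
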